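\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Anabelian properties of the Weil-\'etale fundamental group]{Recovering a number field from its Weil-\'etale fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove anabelian theorems for the Weil-\'etale fundamental group of a number ring with finitely many primes removed. We show that a non-CM number field of unit rank at least three is determined, among non-CM fields, by the abelianized Weil-\'etale fundamental group of the complement of a single unramified prime of degree one. Equivalently, it is determined by the abstract abelian group $H^2(\bar U_W,\Z)$. The full fundamental group also determines the Frobenius classes and the Artin $L$-functions. For number fields of degree at least five we obtain the analogue of Grothendieck's anabelian conjecture on a basis of the Zariski topology. The proofs extract $\ell$-adic logarithms of units from the connected component of the Weil group and then use transcendence theory.
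\end{abstract}

\maketitle

\section{Introduction}

Morin computed in \cite{Morin} the fundamental group that underlies Lichtenbaum's Weil-\'etale cohomology \cite{Lichtenbaum}. Let $K$ be a number field, let $S$ be a finite set of places of $K$, and let $\bar U$ be the complement of $S$ in the Arakelov compactification of $\Spec\mathcal O_K$. We write $U\subseteq\Spec\mathcal O_K$ for the underlying scheme. Then $\pi_1(\bar U_W)$ is a pro-group whose limit $W(\bar U)$ is an extension of the \'etale fundamental group $\Gal(K_S/K)$ by a connected group. In this paper we ask whether this group determines $U$. The corresponding question for affine curves over finite fields was answered by Tamagawa \cite{Tamagawa}.

For number fields, the theorem of Neukirch and Uchida (\cite{NSW} Chapter XII) recovers $K$ from its absolute Galois group. It has been extended to $m$-step solvable quotients \cite{ST}, to tame and pro-$\ell$-by-cyclotomic quotients \cite{KS}, to open homomorphisms \cite{OpenAI}, and to $\Gal(K_S/K)$ under density hypotheses on $S$ \cite{Ivanov2,Shimizu1,Shimizu2}. All these results allow infinitely many primes to ramify. For finite $S$, partial results on decomposition groups are given in \cite{Ivanov1}. The usual abelian invariants are too weak: $K$ is determined neither by its abelianized Galois group \cite{AS} nor by its id\`ele class group \cite{Prasad}. The abelianized Galois group does suffice if all Dirichlet $L$-series are given with it \cite{CSLMS}.

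It turns out that the Weil-\'etale fundamental group needs only one ramified prime. For a prime number $\ell$ we set
$$d_\ell(\bar U):=\sum_{v\in S,\ v\mid\ell}[K_v:\Q_\ell].$$
Thus $\ell$ is invertible on $U$ exactly when $d_\ell(\bar U)=[K:\Q]$. If $d_\ell(\bar U)=1$, the unique place of $S$ above $\ell$ is called a \emph{simple puncture}. Throughout, $(K',S',\bar U',U')$ denotes a second set of such data.

\begin{thm}\label{thm-A}
Assume that neither $K$ nor $K'$ is a CM field, that $\mathcal O_K^\times$ has rank at least $3$, and that $\bar U$ has a simple puncture. Suppose given an isomorphism of topological groups
$$\pi_1(\bar U_W)^{ab}\simeq\pi_1(\bar U'_W)^{ab},$$
or an isomorphism of abstract groups $H^2(\bar U_W,\Z)\simeq H^2(\bar U'_W,\Z)$. Then it induces a canonical isomorphism of fields $f:K\rightarrow K'$. If $d_\ell(\bar U)\in\{0,1,[K:\Q]\}$ for all $\ell$, then $f$ identifies $U$ with $U'$.
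\end{thm}

One may take $S=\{v\}$ for any prime $v$ outside a set of density zero. The abelianized \'etale fundamental group is then finite. In contrast, $H^2(\bar U_W,\Z)$ is a countable abelian group of finite rank which determines the pair $(K,v)$.

In Section \ref{sect-full} we consider the whole fundamental group. An isomorphism of topological groups $\widetilde\sigma:W(\bar U)\rightarrow W(\bar U')$ induces an isomorphism between the groups of connected components
$$\sigma:\Gal(K_S/K)\longrightarrow\Gal(K'_{S'}/K').$$

\begin{thm}\label{thm-B}
Keep the assumptions on $K$, $K'$ and $\bar U$ made in the first sentence of Theorem \ref{thm-A}. Assume also that at least three archimedean places of $K$ are complex or lie outside $S$. Then for any $\widetilde\sigma$ there is an isomorphism of fields $F:K_S\rightarrow K'_{S'}$ extending $f$, such that $\sigma(g)$ is conjugate to $FgF^{-1}$ for every $g\in\Gal(K_S/K)$.
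\end{thm}

The additional assumption is automatic if $S$ contains no real place. The theorem shows that Frobenius classes are invariants of the topological group $W(\bar U)$. When a prime number is invertible we obtain the full analogue of the Neukirch--Uchida theorem, and CM fields are no longer excluded.

\begin{thm}\label{thm-C}
Assume that $S$ and $S'$ contain all archimedean places and that a prime $p$ is invertible on $U$. Let $\widetilde\sigma:W(\bar U)\rightarrow W(\bar U')$ be an isomorphism. Assume one of the following.

\emph{(a)} There is a prime $\ell$ with $0<d_\ell(\bar U)<[K:\Q]/4$.

\emph{(b)} The map $\widetilde\sigma$ induces a bijection between the sets of inertia subgroups above $p$.

\noindent Then there is a unique isomorphism of fields $F:K_S\rightarrow K'_{S'}$ such that $\sigma(g)=FgF^{-1}$ for all $g$. It maps $\mathcal O(U)$ onto $\mathcal O(U')$.
\end{thm}

Condition (a) imposes nothing on $\widetilde\sigma$. If $[K:\Q]\geq5$, the open subschemes to which it applies form a basis of the Zariski topology.

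The idea of the proofs is the following. Near the identity, $W(\bar U)^{ab}$ is the product of a real Lie group and of the local units at the finite places of $S$. The global units are essentially those local units that lie on a one-parameter subgroup. Hence the topological group knows the $\ell$-adic logarithms of the global units, up to an unknown $\Q_\ell$-linear map. If there are many more units than local coordinates, the theorem of Waldschmidt and Masser produces multiplicative relations between the units on the two sides. Galois conjugation of these relations gives the field isomorphism.

This use of transcendence is modelled on Serre's proof that certain rational abelian $\ell$-adic representations are locally algebraic (\cite{Serre} Chapter III). The recovery of a field from representations induced by well chosen characters, used in Theorem \ref{thm-C}, is close to an argument of \cite{CSLMS}. Algebraic independence of $p$-adic logarithms has recently been applied to pro-$p$ Galois groups in \cite{prop}. The three theorems above do not depend on it, and Remark \ref{rem-AI} explains how it improves their numerical hypotheses.

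Some hypotheses are needed. We show in Section \ref{sect-consequences} that Theorem \ref{thm-A} fails in unit rank one, and that it fails for the schemes $\Spec\mathcal O_K[1/N]$. For the latter, our only result is case (b) of Theorem \ref{thm-C}.

\tableofcontents

\section{Preliminaries}

\subsection{The Weil-\'etale fundamental group}\label{subsect-pi1}

We refer to \cite{Tate} for Weil groups. Let $W_K$ be the Weil group of $K$, and let $W^1_{K_v}$ be the maximal compact subgroup of the local Weil group at $v$. We denote by $W=W(\bar U)$ the quotient of $W_K$ by the closed normal subgroup generated by the images of the $W^1_{K_v}$ for $v\notin S$. For a finite place $v\in S$, the conjugates in $W$ of the image of $W^1_{K_v}$ are called the \emph{inertia subgroups} at $v$.

Let $K_S/K$ be the maximal extension that is unramified outside $S$; in particular, real places outside $S$ remain real. The kernel of the map from $W_K$ to the absolute Galois group is connected. Hence the group of connected components of $W$ is $G:=\Gal(K_S/K)$.

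For a finite subextension $L$ of $K_S/K$, we set $G(L):=\Gal(K_S/L)$ and we denote its inverse image in $W$ by $W(L)$. We also write $S$ for the set of places of $L$ above $S$. Since $L/K$ is unramified outside $S$, the group $W(L)$ is the group attached to the pair $(L,S)$. Let
$$C(L):=\mathbb A_L^\times\Big/L^\times\prod_{w\notin S}\mathcal O_w^\times$$
be the $S$-id\`ele class group. Here $\mathcal O_w^\times$ is the maximal compact subgroup of $L_w^\times$, also for $w$ archimedean. One has $C(L)\simeq C^1(L)\times\R$, where $C^1(L)$ is the maximal compact subgroup.

\begin{thm}[Morin]\label{thm-Morin}
The limit of the pro-group $\pi_1(\bar U_W)$ is $W$. One has $\pi_1(\bar U_W)^{ab}=W^{ab}=C(K)$, and $H^2(\bar U_W,\Z)$ is the Pontryagin dual of $C^1(K)$.
\end{thm}
\begin{proof}
See \cite{Morin} Theorem 4.27, Proposition 4.8, Lemma 4.11 and Proposition 6.9.
\end{proof}

Likewise $W(L)^{ab}=C(L)$. If $M/L$ is Galois, the conjugation action of $W(L)$ on $W(M)^{ab}$ is the Galois action on $C(M)$.

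Given an isomorphism $\widetilde\sigma:W\rightarrow W'$, we always denote by $L'\subseteq K'_{S'}$ the fixed field of $\sigma(G(L))$. Thus $\widetilde\sigma$ induces an isomorphism $h_L:C(L)\rightarrow C(L')$.

\subsection{Units}

For a number field $L$ we set $E_L:=\mathcal O_L^\times\otimes\Q$, written additively. Let $\EE$ be the union of the $E_L$ for $L\subset\Qb$. It is a module over $G_\Q:=\Gal(\Qb/\Q)$.

Let $Y_M$ be the set of embeddings of a number field $M$ into $\Qb$. For $x=\sum x_\tau\tau\in\Q[Y_M]$ and $u\in E_M$ we set
$$x(u):=\sum_\tau x_\tau\,\tau(u)\in\EE.$$
For fixed $u$, the map $x\mapsto x(u)$ is $G_\Q$-equivariant. If $M/L$ is Galois with group $\Gamma$, then $\Gamma$ acts freely on $Y_M$ on the right, and $(x\gamma)(u)=x(\gamma u)$.

Let $\eps\in\Q[\Gamma]$ be a primitive idempotent such that the simple module $V=\Q[\Gamma]\eps$ is non-trivial. By Dirichlet's theorem, $E_M\oplus\Q$ is isomorphic to the permutation module on the archimedean places of $M$. Since $\eps E_M=\Hom_\Gamma(V,E_M)$, we obtain
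\begin{equation}\label{eq-rank}
\dim\eps E_M=\sum_{w\mid\infty}\dim V^{\Gamma_w}.
\end{equation}
Here $w$ runs over the archimedean places of $L$, and $\Gamma_w$ is a decomposition group at $w$.

\begin{lem}\label{lem-CM}
Let $K$ be a number field which is not CM.

\emph{\,(i)} Every proper subfield of $K$ has smaller unit rank than $K$.

\emph{(ii)} If $\dim E_K\geq2$, an automorphism of $K$ acting on $E_K$ by a scalar is trivial.
\end{lem}
\begin{proof}
If a proper subfield $k$ has the same unit rank, each archimedean place of $k$ has only one extension to $K$. Then $[K:k]=2$, the field $k$ is totally real and $K$ is totally imaginary. This proves (i).

Let $\delta$ be as in (ii). The scalar is $\pm1$. If it is $1$, then $\delta=1$ by (i). If it is $-1$, then $\delta^2=1$ by the previous case, and the fixed field of $\delta$ has unit rank $0$. So $K$ has at most two archimedean places, which is excluded.
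\end{proof}

\subsection{The theorem of Waldschmidt and Masser}

Let $\ell$ be a prime and fix an embedding $\Qb\subset\Qb_\ell$. Each $\tau\in Y_M$ then induces a place of $M$ above $\ell$. The only units with vanishing $\ell$-adic logarithm are the roots of unity. Hence the logarithm defines an \emph{injective} $\Q$-linear map $\log:\EE\rightarrow\Qb_\ell$.

\begin{thm}[Waldschmidt, Masser]\label{thm-WM}
Let $R$ and $B$ be $\Q$-vector spaces of finite dimensions $m,b\geq1$, and let $\langle\ ,\ \rangle:R\times B\rightarrow\EE$ be bilinear. Assume that the $m\times b$ matrix of $\log\langle\ ,\ \rangle$ has rank less than $mb/(m+b)$ over $\Qb_\ell$. Then there are subspaces $X\subseteq R$ and $B_0\subseteq B$ such that
$$\langle X,B_0\rangle=0\quad\mbox{and}\quad\frac{\dim X}{m}+\frac{\dim B_0}{b}>1.$$
In particular $X\neq0$ and $B_0\neq0$.
\end{thm}
\begin{proof}
The result is due to \cite{Waldschmidt} and \cite{Masser}, and holds for logarithms of arbitrary algebraic numbers. It is stated in terms of a zero block in \cite{Dasgupta} Theorem 1.6. The proof given there is written for the $\ell$-adic case.
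\end{proof}

We mostly use this with $m=2D$ and a matrix of rank at most $D$. The hypothesis is then satisfied as soon as $b>2D$.

\subsection{Characters with values in $\Q_p$}\label{subsect-Zp}

This subsection is needed only for Theorem \ref{thm-C}. Fix a prime $p$. For a number field $k$, let $Z(k)$ be the space of continuous homomorphisms from the absolute Galois group of $k$ to $\Q_p$. They are unramified outside $p$. By class field theory (\cite{Washington} Theorem 13.4),
$$\dim Z(k)=r_2(k)+1+\dim\ker\big(\mathcal O_k^\times\otimes\Q_p\stackrel{\log}{\longrightarrow}k\otimes\Q_p\big).$$

Let $N\subset\Qb$ be a finite Galois extension of $\Q$, with absolute Galois group $G_N$. An embedding $\tau:k\rightarrow N$ gives an injective map $Z(k)\rightarrow Z(N)$, written $\kappa\mapsto\kappa^\tau$. Its image is the space of invariants under $\Gal(N/\tau k)$.

\begin{lem}\label{lem-Zp}
Let $L$ and $L'$ be totally imaginary number fields.

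\emph{\,(i)} If $\tau:L\rightarrow N$ and $\tau':L'\rightarrow N$ satisfy $Z(L)^\tau=Z(L')^{\tau'}$, then $\tau L=\tau'L'$.

\emph{(ii)} An automorphism of $L$ acting on $Z(L)$ by a scalar is trivial.
\end{lem}
\begin{proof}
Let $k$ be a proper subfield of $L$. Then $r_2(k)<r_2(L)$, and the kernel in the formula above for $k$ injects into the kernel for $L$. Hence $\dim Z(k)<\dim Z(L)$. The same holds for $L'$.

In (i), the common image is fixed by $\Gal(N/\tau L)$ and by $\Gal(N/\tau'L')$. It therefore comes from $k=\tau L\cap\tau'L'$, and so $\tau L=k=\tau'L'$. In (ii), the automorphism fixes the logarithm of the cyclotomic character, so the scalar is $1$. Its fixed field $k$ then satisfies $Z(k)=Z(L)$, hence $k=L$.
\end{proof}

\begin{lem}\label{lem-pencil}
Let $s,t:Z\rightarrow Z_1$ be linear maps of finite dimensional $\Q_p$-vector spaces, with $t$ injective. Then $\ker(s-\lambda t)\neq0$ for only finitely many $\lambda\in\Q_p$.
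\end{lem}
\begin{proof}
If $t^-$ is a left inverse of $t$, such a $\lambda$ is an eigenvalue of $t^-s$.
\end{proof}

We call $\kappa\in Z(L)$ \emph{generic} if the $\kappa^\tau$, for $\tau\in Y_L$, are pairwise linearly independent. Here $N$ is any field as above containing all conjugates of $L$.

\begin{cor}\label{cor-generic}
If $L$ is totally imaginary, the non-generic elements of $Z(L)$ lie in a finite union of proper subspaces.
\end{cor}
\begin{proof}
By Lemma \ref{lem-pencil} they lie in finitely many subspaces of the form $\{\kappa:\kappa^{\tau_1}=\lambda\kappa^{\tau_2}\}$ with $\tau_1\neq\tau_2$. Suppose that one of these is $Z(L)$. Then $\lambda\neq0$, and Lemma \ref{lem-Zp} (i) gives $\tau_1=\tau_2\delta$ for an automorphism $\delta$ of $L$. This $\delta$ acts by the scalar $\lambda$, which contradicts Lemma \ref{lem-Zp} (ii).
\end{proof}

\section{Units inside the fundamental group}

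\subsection{Recovering the logarithms of the units}

Let $L$ be a finite subextension of $K_S/K$. We consider the connected Lie group and the profinite group
$$A_L:=\prod_{w\mid\infty,\ w\in S}(L_w^\times)^0\times\prod_{w\mid\infty,\ w\notin S}\R_{>0},\qquad P_L:=\prod_{w\nmid\infty,\ w\in S}\mathcal O_w^\times.$$
Their product is an open subgroup of $\mathbb A_L^\times/\prod_{w\notin S}\mathcal O_w^\times$. Hence the natural map
$$\pi:A_L\times P_L\longrightarrow C(L)$$
is open. Its kernel is discrete, and is the diagonal image of the group $\mathcal O_L^+$ of units that are positive at the real places in $S$. For a prime $\ell$ we set
$$L_{S,\ell}:=\prod_{w\in S,\ w\mid\ell}L_w.$$
The local logarithms give a map $\log:E_L\rightarrow L_{S,\ell}$.

\begin{prop}\label{prop-units}
Assume that $S$ contains a finite place. An isomorphism of topological groups $h:C(L)\rightarrow C(L')$ canonically induces a $\Q$-linear isomorphism $\phi:E_L\rightarrow E_{L'}$ and, for each $\ell$, a $\Q_\ell$-linear isomorphism $\alpha:L_{S,\ell}\rightarrow L'_{S',\ell}$. They satisfy
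\begin{equation}\label{eq-log}
\alpha(\log u)=\log\phi(u)\quad\mbox{for all }u\in E_L.
\end{equation}
Moreover $\dim A_L=\dim A_{L'}$.
\end{prop}
\begin{proof}
We write $A,P,A',P'$ for the four groups. The map $\pi$ is a covering of an open subgroup of $C(L)$. So every continuous homomorphism $\R\rightarrow C(L)$ lifts uniquely to $A\times P$, and the lift takes values in $A$. Hence the space of these homomorphisms is the Lie algebra of $A$, and the union of their images is $\pi(A)$. We obtain $\dim A=\dim A'$ and
\begin{equation}\label{eq-arc}
h(\pi(A))=\pi'(A').
\end{equation}

Choose an open neighborhood $\Omega$ of $1$ in $A'\times P'$ such that $\pi'$ is injective on $\Omega\cdot\Omega$, and such that the projection of $\Omega$ to the Lie group $A'$ contains no non-trivial subgroup. Let $P_0\subseteq P$ be an open subgroup with $h\pi(P_0)\subseteq\pi'(\Omega)$. The restriction of $h\pi$ to $P_0$ lifts to a continuous homomorphism $\beta:P_0\rightarrow\Omega$, which takes values in $P'$ by the choice of $\Omega$. Any two such lifts agree near $1$. The same construction for $h^{-1}$ gives a local inverse of $\beta$. After shrinking $P_0$, we therefore have an isomorphism
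$$\beta:P_0\longrightarrow P'_0$$
onto an open subgroup of $P'$, with $\pi'\beta=h\pi$. In particular $S'$ contains a finite place.

The group $\mathcal O_L^+$ embeds into $P$. By the description of $\ker\pi$, an element $y\in P$ lies in $\mathcal O_L^+$ if and only if $\pi(y)\in\pi(A)$. So (\ref{eq-arc}) shows that $\beta$ maps $P_0\cap\mathcal O_L^+$ onto $P'_0\cap\mathcal O_{L'}^+$. These subgroups have finite index in the unit groups, and we define $\phi$ by tensoring with $\Q$.

If $P_0$ is small enough, the logarithm identifies it with a product, over the primes $\ell$, of $\Z_\ell$-lattices in $L_{S,\ell}$. The same holds for $P'_0$. The map $\beta$ respects the pro-$\ell$ factors, and we define $\alpha$ by tensoring with $\Q_\ell$. Then (\ref{eq-log}) holds on $P_0\cap\mathcal O_L^+$, hence on $E_L$.
\end{proof}

Suppose that $\widetilde\sigma:W\rightarrow W'$ is given and that $M/L$ is Galois with group $\Gamma$. The maps $h_M$, $\pi$ and $\pi'$ respect the Galois actions, and $\beta$ is unique near $1$. Hence
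\begin{equation}\label{eq-equiv}
\phi(\gamma u)=\sigma(\gamma)\phi(u)\quad\mbox{for }\gamma\in\Q[\Gamma],\ u\in E_M.
\end{equation}

\subsection{Multiplicative relations}

We fix an isomorphism $\widetilde\sigma:W\rightarrow W'$ and a prime $\ell$.

\begin{defn}
Let $T$ be a non-empty set of places of $L$ in $S$ above $\ell$, and let $T'$ be such a set for $L'$. We say that $(T,T')$ is a \emph{matched pair} if, for every finite extension $M/L$ in $K_S$, the map $\alpha$ induces an isomorphism between the quotients
$$\prod_{w\mid T}M_w\longrightarrow\prod_{w'\mid T'}M'_{w'}.$$
The \emph{degree} of the pair is $\sum_{w\in T}[L_w:\Q_\ell]$.
\end{defn}

For example, if $d_\ell(\bar U)>0$, the sets of all places in $S$ and $S'$ above $\ell$ form a matched pair of degree $[L:K]\,d_\ell(\bar U)$.

\begin{prop}\label{prop-relation}
Let $(T,T')$ be a matched pair of degree $d$, and let $M/L$ be a finite Galois extension in $K_S$ with group $\Gamma$. Let $\Phi\subseteq Y_M$ and $\Phi'\subseteq Y_{M'}$ be the sets of embeddings that induce places above $T$ and $T'$. Let $\eps\in\Q[\Gamma]$ be a primitive idempotent, and set
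$$\eps':=\sigma(\eps),\qquad V:=\Q[\Gamma]\eps,\qquad B:=\eps E_M.$$
Assume that $\dim B>2d\dim V$. Then there are non-zero subspaces $X\subseteq\Q[\Phi]\eps\oplus\Q[\Phi']\eps'$ and $B_0\subseteq B$ such that
$$x(u)=x'(\phi u)\quad\mbox{for all }(x,x')\in X,\ u\in B_0,$$
and such that
\begin{equation}\label{eq-ineq}
\frac{\dim X}{2d\dim V}+\frac{\dim B_0}{\dim B}>1.
\end{equation}
\end{prop}
\begin{proof}
The group $\Gamma$ acts freely on $\Phi$ with $d$ orbits. Hence $\Q[\Phi]\eps$ has dimension $D:=d\dim V$, and so does $\Q[\Phi']\eps'$. Let $R$ be their direct sum, and define a pairing $R\times B\rightarrow\EE$ by
$$\langle(x,x'),u\rangle:=x(u)-x'(\phi u).$$
The elements of $\Phi$ extend by continuity to a $\Qb_\ell$-basis of the space of $\Q_\ell$-linear maps $\prod_{w\mid T}M_w\rightarrow\Qb_\ell$. For $\tau'\in\Phi'$, we write $\tau'\circ\alpha=\sum_{\tau\in\Phi}a_{\tau'\tau}\,\tau$ in this basis. For $u\in B$, we have $u=\eps u$, so (\ref{eq-log}) gives
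$$\log\tau'(\phi u)=\sum_{\tau\in\Phi}a_{\tau'\tau}\log\big((\tau\eps)(u)\big).$$
Thus every row of the matrix of $\log\langle\ ,\ \rangle$ is a $\Qb_\ell$-linear combination of rows coming from $\Q[\Phi]\eps$. The matrix has $2D$ rows, more than $2D$ columns, and rank at most $D$. The result follows from Theorem \ref{thm-WM}.
\end{proof}

\section{The abelianized fundamental group}

By Theorem \ref{thm-Morin} and Pontryagin duality, an isomorphism between the groups $H^2(-,\Z)$ gives an isomorphism $C^1(K)\simeq C^1(K')$. It extends to an isomorphism $C(K)\simeq C(K')$. The maps $\phi$ and $\alpha$ do not depend on the extension, since $\pi(P_K)\subseteq C^1(K)$. Theorem \ref{thm-A} is therefore contained in the following result.

\begin{thm}\label{thm-abelian}
Assume that neither $K$ nor $K'$ is CM, that $r:=\dim E_K\geq3$, and that $\bar U$ has a simple puncture. Let $h:C(K)\rightarrow C(K')$ be an isomorphism of topological groups.

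\emph{\,\,(i)} There is a unique isomorphism $f:K\rightarrow K'$ such that $\phi$ is a rational multiple of the map $E_K\rightarrow E_{K'}$ induced by $f$.

\emph{\,(ii)} One has $d_\ell(\bar U)=d_\ell(\bar U')$ for all $\ell$, and $f$ maps the simple punctures of $\bar U$ onto those of $\bar U'$.

\emph{(iii)} If $d_\ell(\bar U)\in\{0,1,[K:\Q]\}$ for all $\ell$, then $f$ identifies $U$ with $U'$.
\end{thm}
\begin{proof}
Proposition \ref{prop-units} shows that $K'$ has unit rank $r$ and that $d_\ell(\bar U)=d_\ell(\bar U')$ for all $\ell$.

Let $v$ be a simple puncture of $\bar U$, lying above $\ell$. Then $\bar U'$ has a simple puncture $v'$ above $\ell$. Let $\tau\in Y_K$ and $\tau'\in Y_{K'}$ be the unique embeddings inducing $v$ and $v'$. The map $\alpha:\Q_\ell\rightarrow\Q_\ell$ is multiplication by some $a\in\Q_\ell^\times$, so that
$$\log\tau'(\phi u)=a\log\tau(u)\quad\mbox{for all }u\in E_K.$$
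Consider the pairing $\Q^2\times E_K\rightarrow\EE$ given by $\langle(x,x'),u\rangle=x\,\tau(u)-x'\,\tau'(\phi u)$. Its matrix of logarithms has rank $1$, and $1<2r/(2+r)$ since $r\geq3$. Theorem \ref{thm-WM}, which in this case is the six exponentials theorem, gives $(x,x')\neq0$ and $u\neq0$ with $(x-ax')\log\tau(u)=0$. Since $\log\tau(u)\neq0$, the number $a$ is rational. By the injectivity of the logarithm we obtain
\begin{equation}\label{eq-rational}
\tau'(\phi u)=a\,\tau(u)\quad\mbox{in }\EE,\mbox{ for all }u\in E_K.
\end{equation}

It follows that every unit of $\tau K$ has a positive power in $\tau'K'$. Hence the field $\tau K\cap\tau'K'$ has unit rank $r$. By Lemma \ref{lem-CM} (i), it is equal to both $\tau K$ and $\tau'K'$. We set $f:=\tau'^{-1}\tau$. Then $f$ maps $v$ to $v'$, and (\ref{eq-rational}) says that $\phi=af$.

Two isomorphisms as in (i) differ by an automorphism of $K$ acting on $E_K$ by a scalar. They are equal by Lemma \ref{lem-CM} (ii). This proves (i). It also shows that $f$ does not depend on the choice of $v$, which proves (ii).

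In the situation of (iii), the part of $S$ above a prime $\ell$ is empty, or a simple puncture, or the set of all places above $\ell$. In each case (ii) shows that $f$ maps it onto the part of $S'$ above $\ell$.
\end{proof}

For fields with large Galois group, the same method applies to punctures of higher degree.

\begin{prop}
Assume that $S$ and $S'$ contain all archimedean places and that $G_\Q$ acts doubly transitively on $Y_K$. Assume that $d=d_\ell(\bar U)$ satisfies $0<d(d+1)<\dim E_K$ for some $\ell$. If $C(K)\simeq C(K')$, then $\zeta_K=\zeta_{K'}$. If moreover $G_\Q$ induces the full symmetric group on $Y_K$, then $K\simeq K'$.
\end{prop}
\begin{proof}
We have $[K:\Q]=\dim A_K=\dim A_{K'}=[K':\Q]$. Let $\Phi\subsetneq Y_K$ be the set of the $d$ embeddings that induce places of $S$ above $\ell$. Let $\tau'\in Y_{K'}$ induce a place of $S'$ above $\ell$. Consider the pairing $\langle(x,c),u\rangle=x(u)-c\,\tau'(\phi u)$ on $(\Q[\Phi]\oplus\Q)\times E_K$. As in Proposition \ref{prop-relation}, its matrix of logarithms has rank at most $d$. Since $\dim E_K>d(d+1)$, Theorem \ref{thm-WM} gives $(x,c)\neq0$ and $u\neq0$ with $x(u)=c\,\tau'(\phi u)$.

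By double transitivity, $\Q[Y_K]=\Q\oplus J$ with $J$ simple. The map $y\mapsto y(u)$ on $\Q[Y_K]$ is non-zero and kills the sum of all embeddings. So its image is isomorphic to $J$, and it is injective on $\Q[\Phi]$. Hence $c\neq0$, and $\tau'(\phi u)$ generates a $G_\Q$-module isomorphic to $J$. Thus $J$ is a quotient of $\Q[Y_{K'}]$. Comparing dimensions we get $\Q[Y_{K'}]\simeq\Q[Y_K]$, that is, $\zeta_K=\zeta_{K'}$.

In the symmetric case, $K'$ corresponds to a subgroup of index $n$ in $\mathfrak S_n$ which contains a transposition. Such a subgroup is the stabilizer of a point.
\end{proof}

\section{The full fundamental group}\label{sect-full}

\subsection{Frobenius classes}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Let $v$ be a simple puncture of $\bar U$, and let $v'$, $\tau$, $\tau'$ and $f$ be as in the proof of Theorem \ref{thm-abelian}. We extend $\tau$ and $\tau'$ to embeddings of $K_S$ and $K'_{S'}$, and we regard these fields as subfields of $\Qb$. Then $K=K'$ and $f$ is the identity. We shall prove that $K_S=K'_{S'}$ and that $\sigma$ preserves every conjugacy class.

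\medskip
\textbf{Step 1. One has $M=M'$ for every finite Galois extension $M/K$ in $K_S$.}

Let $\Gamma=\Gal(M/K)$ and $\Gamma'=\Gal(M'/K)$. The pair $(\{v\},\{v'\})$ is matched of degree $1$. An embedding of $M$ induces a place above $v$ exactly when it is the identity on $K$. So in Proposition \ref{prop-relation} we have $\Phi=\Gamma$, $\Phi'=\Gamma'$ and $x(u)=xu$.

Let $\eps\in\Q[\Gamma]$ be a primitive idempotent such that $V=\Q[\Gamma]\eps$ is non-trivial. Set $V'=\Q[\Gamma']\eps'$ and $B=\eps E_M$. The group $\Gamma_w$ is trivial if $w$ is complex or lies outside $S$. Hence (\ref{eq-rank}) gives $\dim B\geq3\dim V$, and Proposition \ref{prop-relation} provides non-zero subspaces $X\subseteq V\oplus V'$ and $B_0\subseteq B$.

Fix a non-zero element $(x_0,x'_0)$ of $X$. For a non-zero $u\in B_0$, consider the maps
$$V\rightarrow\EE,\ \ x\mapsto xu\qquad\mbox{and}\qquad V'\rightarrow\EE,\ \ x'\mapsto x'\phi(u).$$
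They are $\Gal(\Qb/K)$-equivariant. They are non-zero, because $\eps u=u$ and $\eps'\phi(u)=\phi(u)$ by (\ref{eq-equiv}). Since $V$ and $V'$ are simple, both maps are injective. Their images are simple modules containing the non-zero element $x_0u=x'_0\phi(u)$, so the images coincide. We obtain an isomorphism of $\Gal(\Qb/K)$-modules $\iota:V\rightarrow V'$ such that
\begin{equation}\label{eq-iota}
xu=\iota(x)\phi(u)\quad\mbox{for all }x\in V.
\end{equation}
As $V$ is simple, $\iota$ is determined by $\iota(x_0)=x'_0$. So it does not depend on $u$, and (\ref{eq-iota}) holds for all $u\in B_0$. Moreover $X$ is contained in the graph of $\iota$. Hence $\dim X\leq\dim V$, and (\ref{eq-ineq}) yields
\begin{equation}\label{eq-half}
\dim B_0>\tfrac12\dim B.
\end{equation}

As $\eps$ varies, $V$ and $V'$ run over all non-trivial simple modules of $\Gamma$ and of $\Gamma'$. An element of $\Gal(\Qb/K)$ therefore fixes $M$ if and only if it fixes $M'$. Thus $M=M'$. It follows that $K_S=K'_{S'}$, and that $\sigma$ induces an automorphism of each $\Gamma$.

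\medskip
\textbf{Step 2. The automorphism $\sigma$ is the identity on the center of $\Q[\Gamma]$.}

Let $e$ be a primitive central idempotent of $\Q[\Gamma]$. If $e$ corresponds to the trivial module, then $\sigma$ is the identity on $e\Q[\Gamma]=\Q e$. Otherwise we choose a primitive idempotent $\eps\in e\Q[\Gamma]$ and keep the notation of Step 1. Since $V\simeq V'$, we have $\sigma(e)=e$.

Let $z$ be a non-zero element of the center of $e\Q[\Gamma]$, which is a field. It acts invertibly on $B$. By (\ref{eq-half}) there is a non-zero $u\in B_0$ such that $zu\in B_0$. We apply (\ref{eq-iota}) with $x=\eps$, first to $zu$ and then to $u$. Using (\ref{eq-equiv}), we get
$$zu=\iota(\eps)\phi(zu)=\sigma(z)\,\iota(\eps)\phi(u)=\sigma(z)u.$$
Hence $\sigma(z)=z$, which proves the claim.

\medskip
In particular $\sigma$ fixes every class sum in $\Q[\Gamma]$. So for $g\in G$, the elements $g$ and $\sigma(g)$ are conjugate in every finite quotient of $G$. By compactness they are conjugate in $G$.
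\end{proof}

\subsection{The case of an invertible prime}

\begin{proof}[Proof of Theorem \ref{thm-C}]
Proposition \ref{prop-units} gives $[K:\Q]=\dim A_K=\dim A_{K'}=[K':\Q]$ and $d_p(\bar U)=d_p(\bar U')$. Hence $p$ is invertible on $U'$. For a finite extension $L/K$ in $K_S$ we therefore have $Z(L)=\Hom(G(L),\Q_p)$, and likewise for $L'$. So $\sigma$ induces an isomorphism
$$Z(L)\longrightarrow Z(L'),\qquad\kappa\longmapsto\kappa':=\kappa\circ\sigma^{-1}.$$

\medskip
\textbf{Step 1. For every sufficiently large finite Galois extension $L/K$ in $K_S$, the fields $L$ and $L'$ are totally imaginary, and there is a matched pair of degree $d<[L:\Q]/4$.}

The first claim holds because $K_S$ and $K'_{S'}$ contain $\mu_{p^\infty}$. In case (a), we take for $T$ and $T'$ the sets of all places in $S$ and $S'$ above $\ell$.

In case (b), we take $\ell=p$. Let $I\subset W$ be an inertia subgroup above $p$, and let $M/K$ be finite in $K_S$. Then $I\cap W(M)$ is an inertia subgroup of $W(M)$ at a place $w$ of $M$. Its image in $C(M)$ is $\pi(\mathcal O_w^\times)$, by the compatibility of the local and global reciprocity maps. In the same way $\widetilde\sigma(I)$ gives a place $w'$ of $M'$, and $h_M$ maps $\pi(\mathcal O_w^\times)$ onto $\pi'(\mathcal O_{w'}^\times)$. Since $\pi'$ has finite kernel on $P_{M'}$, it follows that $\alpha(M_w)=M'_{w'}$.

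Every place above $p$ arises from some $I$. The resulting bijections $w\mapsto w'$ are compatible with restriction to subfields, since the same $I$ serves for all $M$. Hence $(\{w\},\{w'\})$ is a matched pair for every place $w\mid p$ of $L$.

It remains to bound its degree. The class numbers of the fields $\Q(\mu_{p^k})$ are unbounded (\cite{Washington} Theorem 4.20). Choose one whose class number is at least $5$, and let $H\subset K_S$ be its Hilbert class field. The prime of $\Q(\mu_{p^k})$ above $p$ is principal, so it splits completely in $H$. If $L\supseteq H$, we obtain $[L_w:\Q_p]\leq[L:\Q]/5$.

\medskip
We now fix $L$ as in Step 1 and an embedding $\tau_0\in Y_L$. Let $N\subset\Qb$ be a finite Galois extension of $\Q$ containing all conjugates of $L$ and $L'$.

\medskip
\textbf{Step 2. If $\kappa$ and $\kappa'$ are generic, then $\kappa^{\tau_0}=\lambda\,\kappa'^{\,\tau'}$ for some $\tau'\in Y_{L'}$ and some $\lambda\in\Z_p^\times$.}

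After scaling we may assume that $\kappa(G(L))=\Z_p$. For $k\geq1$, let $M/L$ be the cyclic extension of degree $p^k$ cut out by $\kappa$. Then $M'/L'$ is cut out by $\kappa'$. Let $\zeta\in\mathbb C$ be a primitive $p^k$-th root of unity. Let $\eps$ be the idempotent of $\Q[\Gal(M/L)]$ corresponding to the faithful simple module $V\simeq\Q(\zeta)$. Consider the $G_\Q$-modules
$$J:=\Q[Y_M]\eps\quad\mbox{and}\quad J':=\Q[Y_{M'}]\eps'.$$
Then $J$ is induced from the module $V$ over $\Gal(\Qb/\tau_0L)$. Writing $\psi:=\zeta^{\kappa}$, we have
$$J\otimes\mathbb C=\bigoplus_{a\in(\Z/p^k)^\times}\Ind\psi^a.$$
The restriction of $\Ind\psi^a$ to $G_N$ is the sum of the characters $\zeta^{a\kappa^\tau}$ for $\tau\in Y_L$. The module $J'$ has the same description in terms of $\kappa'$.

We claim that $J$ and $J'$ are simple for $k$ large. Since $\kappa$ is generic and $\Z_p^\times$ is compact, for $k$ large there is no congruence $\kappa^\tau\equiv a\kappa^{\tau_0}\pmod{p^k}$ on $G_N$ with $\tau\neq\tau_0$ and $a\in\Z_p^\times$. So only the trivial double coset contributes to Mackey's formula for $\Hom(\Ind\psi^a,\Ind\psi^b)$. Hence the $\Ind\psi^a$ are irreducible and pairwise non-isomorphic. Their characters are conjugate over $\Q$, so $J$ is simple. The same argument applies to $J'$.

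As $L$ is totally imaginary, (\ref{eq-rank}) gives
$$\dim\eps E_M=\tfrac12[L:\Q]\dim V>2d\dim V.$$
By Proposition \ref{prop-relation}, there are a non-zero $u\in\eps E_M$ and a non-zero $(x,x')\in J\oplus J'$ with $x(u)=x'(\phi u)$. Evaluation at $u$ and at $\phi u$ gives non-zero $G_\Q$-equivariant maps $J\rightarrow\EE$ and $J'\rightarrow\EE$. For $k$ large they are injective, and their images have a non-zero element in common. Hence $J\simeq J'$.

Restricting to $G_N$, we find $\tau'\in Y_{L'}$ and $a\in\Z_p^\times$ such that
$$\kappa^{\tau_0}\equiv a\,\kappa'^{\,\tau'}\pmod{p^k}\quad\mbox{on }G_N.$$
This holds for every large $k$. Since $Y_{L'}\times\Z_p^\times$ is compact, the claim of Step 2 follows.

\medskip
\textbf{Step 3. There is a unique isomorphism $F_L:L\rightarrow L'$ such that the induced map $Z(L)\rightarrow Z(L')$ is a scalar multiple of $\kappa\mapsto\kappa'$.}

By Corollary \ref{cor-generic}, Step 2 applies to all $\kappa$ outside a finite union of proper subspaces. By Lemma \ref{lem-pencil}, only finitely many of the subspaces
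$$\{\kappa\in Z(L):\ \kappa^{\tau_0}=\lambda\,\kappa'^{\,\tau'}\},\qquad(\tau',\lambda)\in Y_{L'}\times\Z_p^\times,$$
are non-zero. A vector space over $\Q_p$ is not a finite union of proper subspaces, so one of them is all of $Z(L)$. For this $\tau'$ we have $Z(L)^{\tau_0}=Z(L')^{\tau'}$. Lemma \ref{lem-Zp} (i) gives $\tau_0L=\tau'L'$, and $F_L:=\tau'^{-1}\tau_0$ has the required property. Uniqueness follows from Lemma \ref{lem-Zp} (ii).

\medskip
\textbf{Step 4. Passage to the limit.}

For $g\in G$, the isomorphism $\sigma(g)^{-1}F_L\,g$ also has the property of Step 3. Hence $F_L\,g=\sigma(g)F_L$ on $L$. Let $L_1\supseteq L$ be a larger finite Galois extension of $K$ in $K_S$. By this equivariance, $F_{L_1}$ maps $L$ onto $L'$. The restriction map $Z(L')\rightarrow Z(L'_1)$ is injective, so the restriction of $F_{L_1}$ to $L$ has the property of Step 3, and is equal to $F_L$.

The $F_L$ therefore define an isomorphism $F:K_S\rightarrow K'_{S'}$ with $\sigma(g)=FgF^{-1}$. Any isomorphism with this property restricts to $F_L$ on each $L$, by Step 3. So $F$ is unique. Taking fixed fields gives $F(K)=K'$.

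Finally, the finite places of $S$ are exactly the finite places that ramify in $K_S$. Indeed, let $v\in S$ be finite and let $t\in K$ generate a positive power of $v$. Then $K_S$ contains all $p$-power roots of $t$, so $v$ ramifies. The same holds for $S'$. Hence $F$ maps $\mathcal O(U)$ onto $\mathcal O(U')$.
\end{proof}

\section{Consequences and limits of the main results}\label{sect-consequences}

\subsection{Some corollaries}

\begin{cor}
Let $K$ and $K'$ be non-CM number fields, with $K$ of unit rank at least $3$. Let $v$ be an unramified prime of $K$ of degree one, and let $v'$ be any prime of $K'$. Assume that the groups of unitary Hecke characters unramified at all places other than $v$ and $v'$ respectively, taken modulo powers of the norm, are isomorphic as abstract groups. Then $(K,v)\simeq(K',v')$.
\end{cor}
\begin{proof}
These groups are the duals of $C^1(K)$ and $C^1(K')$ for $S=\{v\}$ and $S'=\{v'\}$. Apply Theorem \ref{thm-abelian}.
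\end{proof}

\begin{cor}
In the situation of Theorem \ref{thm-B}, the map $\sigma$ sends the Frobenius class of any prime $w$ unramified in $K_S$ to the Frobenius class of $f(w)$. For every Artin representation $\rho$ of $\Gal(K'_{S'}/K')$ one has
$$L(\rho\circ\sigma,s)=L(\rho,s).$$
In particular $\zeta_L=\zeta_{L'}$ for every finite extension $L/K$ in $K_S$.
\end{cor}
\begin{proof}
The first two statements hold for the isomorphism $g\mapsto FgF^{-1}$, and they depend only on its effect on conjugacy classes. For the last one, take for $\rho$ the permutation representation attached to $L'$.
\end{proof}

We call two isomorphisms $W(\bar U)\rightarrow W(\bar U')$ \emph{equivalent} if they induce the same outer isomorphism between the groups of connected components. Some such identification is needed: one has $W(\bar U)\simeq W^1\times\R$ with $W^1$ compact, and the factor $\R$ can be rescaled.

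\begin{cor}
Let $[K:\Q]\geq5$. Then $\Spec\mathcal O_K$ has a basis of open subschemes $U$ with the following property. For every non-empty open subscheme $U'$ of the spectrum of a number ring, the isomorphisms of schemes $U\rightarrow U'$ correspond bijectively to the equivalence classes of isomorphisms $W(U)\rightarrow W(U')$.
\end{cor}
\begin{proof}
Let $U_0$ be an open neighborhood of a closed point $x$. Choose distinct primes $p$ and $\ell$, different from the residue characteristic of $x$, such that $\ell$ splits completely in $K$ and $U_0$ contains all places above $\ell$. Remove from $U_0$ all places above $p$ and one place above $\ell$. The resulting neighborhood $U$ of $x$ satisfies condition (a) of Theorem \ref{thm-C}.

An isomorphism of schemes induces an isomorphism of Weil groups, well defined up to equivalence. The existence and the uniqueness in Theorem \ref{thm-C} show that this assignment is surjective and injective.
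\end{proof}

\subsection{On the hypotheses}

\begin{prop}
Theorem \ref{thm-A} is false for fields of unit rank one. It is also false without the assumption that $\bar U$ has a simple puncture.
\end{prop}
\begin{proof}
The fields $\Q(\sqrt7)$ and $\Q(\sqrt{13})$ have class number one. Their fundamental units are $\eta=8+3\sqrt7$ and $\eta=(3+\sqrt{13})/2$, and the prime $3$ splits in both. Let $S=\{v\}$, where $v\mid3$ is given by $\sqrt7\equiv4$ and by $\sqrt{13}\equiv2\pmod 9$ respectively. Then $\eta^2\equiv4\pmod9$ in both cases. So $\eta$ is a topological generator of $\Z_3^\times/\{\pm1\}\simeq\Z_3$, and
$$C^1(K)=(\R\times\Z_3^\times)/\mathcal O_K^\times\simeq(\R\times\Z_3)/\Z$$
for both fields. In particular $H^2(\bar U_W,\Z)\simeq\Z[1/3]$ for both.

For the second claim, Prasad \cite{Prasad} has given non-isomorphic number fields $K$ and $K'$ of degree $203$ whose multiplicative groups are isomorphic as tori over $\Q$. Such an isomorphism respects the maximal compact subgroups of the groups of $\Q_q$-points, for every prime $q$. So for every $N\geq1$, the schemes $\Spec\mathcal O_K[1/N]$ and $\Spec\mathcal O_{K'}[1/N]$ have isomorphic abelianized Weil-\'etale fundamental groups.
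\end{proof}

\begin{rem}\label{rem-AI}
Suppose that $\Q$-linearly independent $\ell$-adic logarithms of algebraic numbers are algebraically independent; see \cite{prop} for recent references on this statement. Then Theorem \ref{thm-A} holds in unit rank at least $2$, which is optimal, and $[K:\Q]/4$ can be replaced by $[K:\Q]/2$ in Theorem \ref{thm-C} (a).

Indeed, write the matrix in Theorem \ref{thm-WM} as $\sum\lambda_iM_i$, with rational matrices $M_i$ and $\Q$-linearly independent logarithms $\lambda_i$. Its rank is then the maximal rank in the $\Q$-span of the $M_i$. If $M_0$ attains this maximum, every $M_i$ maps the kernel of $M_0$ into the image of $M_0$. So there are non-zero $x\in R$ and $u\in B$ with $\langle x,u\rangle=0$ as soon as the rank is less than $\min(m,b)$. The proofs of Theorems \ref{thm-A} and \ref{thm-C} use only the existence of such a pair.
\end{rem}

\begin{thebibliography}{99}

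\bibitem{AS} A. Angelakis and P. Stevenhagen, \emph{Imaginary quadratic fields with isomorphic abelian Galois groups}, ANTS X, Open Book Ser. 1 (2013), 21--39.

\bibitem{CSLMS} G. Cornelissen, B. de Smit, X. Li, M. Marcolli and H. Smit, \emph{Characterization of global fields by Dirichlet $L$-series}, Res. Number Theory 5 (2019), article 7.

\bibitem{Dasgupta} S. Dasgupta, \emph{Ranks of matrices of logarithms of algebraic numbers I: the theorems of Baker and Waldschmidt--Masser}, Essent. Number Theory 2 (2023). Numbering as in arXiv:2303.02037.

\bibitem{Ivanov1} A. Ivanov, \emph{On some anabelian properties of arithmetic curves}, arXiv:1309.2801.

\bibitem{Ivanov2} A. Ivanov, \emph{On a generalization of the Neukirch--Uchida theorem}, arXiv:1309.3046.

\bibitem{KS} I. Karshon and M. Shusterman, \emph{Pro-$\ell$-by-cyclotomic and tamely ramified variants of the Neukirch--Uchida theorem}, arXiv:2601.01251.

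\bibitem{Lichtenbaum} S. Lichtenbaum, \emph{The Weil-\'etale topology for number rings}, Ann. of Math. 170 (2009), 657--683.

\bibitem{Masser} D. W. Masser, \emph{On polynomials and exponential polynomials in several complex variables}, Invent. Math. 63 (1981), 81--95.

\bibitem{Morin} B. Morin, \emph{The Weil-\'etale fundamental group of a number field II}, Selecta Math. 17 (2011). Numbering as in arXiv:1006.0525.

\bibitem{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem{OpenAI} OpenAI, \emph{Open homomorphisms of global solvably closed Galois groups}, preprint, 2026, github.com/openai/math.

\bibitem{Prasad} D. Prasad, \emph{A refined notion of arithmetically equivalent number fields, and curves with isomorphic Jacobians}, Adv. Math. 312 (2017); arXiv:1409.3173.

\bibitem{ST} M. Sa\"{\i}di and A. Tamagawa, \emph{The $m$-step solvable anabelian geometry of number fields}, arXiv:1909.08829.

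\bibitem{Serre} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{Shimizu1} R. Shimizu, \emph{The Neukirch--Uchida theorem with restricted ramification}, arXiv:2009.10431.

\bibitem{Shimizu2} R. Shimizu, \emph{Isomorphisms of Galois groups of number fields with restricted ramification}, arXiv:2107.04280.

\bibitem{Tamagawa} A. Tamagawa, \emph{The Grothendieck conjecture for affine curves}, Compositio Math. 109 (1997), 135--194.

\bibitem{Tate} J. Tate, \emph{Number theoretic background}, Proc. Sympos. Pure Math. 33, part 2 (1979), 3--26.

\bibitem{Waldschmidt} M. Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. 63 (1981), 97--127.

\bibitem{Washington} L. C. Washington, \emph{Introduction to cyclotomic fields}, second edition, Springer, 1997.

\bibitem{prop} \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, preprint, arXiv:2612.29355.

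\end{thebibliography}

\end{document}
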